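\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ch}{\hat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M_1}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of generic maximal oscillation for rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Talebi proved that for a generic map in the closure of the strictly postcritically finite rational maps of degree $d\geq2$, the empirical measures of almost every point accumulate on all invariant measures. We give a short proof which needs neither transversality nor a local construction of parabolic cycles. It rests on one observation: near a strictly postcritically finite map, a cycle followed along any path of parameters moves very little, whatever its period. The $\lambda$-lemma and Thurston rigidity then force a cycle with prescribed statistics to become parabolic.
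\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The statistics of an orbit of a continuous self-map $f$ of a compact manifold are recorded by the empirical measures
\[
e_n^f(x):=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}.
\]
Their accumulation points belong to the set $\M(f)$ of invariant probability measures. The map is \emph{non-statistical} if the sequence diverges for a set of points $x$ of positive Lebesgue measure, as happens in Bowen's eye \cite{Tak}. It has \emph{maximal oscillation} if, for Lebesgue almost every $x$, the set of accumulation points is all of $\M(f)$. Hofbauer and Keller found both behaviors in the real quadratic family \cite{HK90,HK95}. Talebi \cite{Ta} found them among rational maps of the Riemann sphere, and showed that they are generic in a natural closed set of parameters. Berger's survey \cite[\S2.6.3]{Be} discusses this theorem, a later real counterpart, and their consequences for emergence. The purpose of this note is to give a simpler proof of Talebi's theorem.

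\subsection*{Statement of the result}
Fix $d\geq2$, and let $\Rat_d$ be the complex manifold, of dimension $2d+1$, of rational maps of degree $d$. Let $\kappa_d\subset\Rat_d$ be the set of \emph{strictly postcritically finite} maps, those for which every critical orbit lands on a repelling cycle. Its closure $\overline{\kappa_d}$ is the \emph{maximal bifurcation locus}.

\begin{maintheorem}[Talebi]
A Baire generic map in $\overline{\kappa_d}$ has maximal oscillation.
\end{maintheorem}

We keep the overall plan of \cite{Ta}. One perturbs $f\in\kappa_d$, in a family with a single free critical point, to a map of $\overline{\kappa_d}$ with a parabolic cycle which attracts almost every point and is distributed roughly like a given $\nu\in\M(f)$. One then applies Baire's theorem.

The difficulty is to find the parabolic cycle. In \cite{Ta}, a theorem of Buff and Epstein \cite{BE} first makes the critical points simple and disjoint from the postcritical set. Epstein's transversality theorem provides the family. A second perturbation sends the free critical point to a chosen repelling cycle. A third one creates the parabolic cycle, by solving a system of two equations asymptotically in linearizing coordinates.

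We replace all of this by an argument by contradiction. The cycles of $f$ that are distributed roughly like $\nu$ are dense in the sphere. They keep roughly the same distribution along every path in a fixed neighborhood of $f$ (Lemma \ref{drift}, the key observation). If none of them became parabolic, their motion would extend to a conjugacy on the whole sphere, which Thurston rigidity forbids. This is the stability argument of Ma\~n\'e, Sad and Sullivan \cite{MSS} and Lyubich \cite{Ly1}, applied only to the cycles with the desired statistics. It is insensitive to multiple critical points and to relations between critical orbits, and it works in any non-trivial family through $f$, so that counting equations is enough to get the family.

The remaining steps are also lighter. A direct Baire argument takes the place of the theory of statistical bifurcation and of Fort's theorem. Invariant measures are approximated by periodic ones in a single step, without ergodic decomposition. We use neither Sullivan's theorem on Fatou components nor the dimension estimate of \cite{PU}. As in \cite{Ta}, the flexible Latt\`es maps are set aside by a theorem of Buff and Gauthier.

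Section \ref{s.baire} contains the Baire argument. In Section \ref{s.main} we list the results that we quote and reduce the Main Theorem to two propositions. Section \ref{s.cycles} studies the cycles of maps near $\kappa_d$, and the two propositions are proved in Sections \ref{s.parabolic} and \ref{s.ae}.

\section{A criterion for maximal oscillation}\label{s.baire}

We write $\dist$ for the spherical distance on $\Ch$ and $\Leb$ for the normalized spherical area. The weak-$*$ topology on the compact space of probability measures on $\Ch$ is given by the Wasserstein distance
\[
d_w(\mu,\nu):=\sup\Big\{\int\varphi\,d\mu-\int\varphi\,d\nu\ :\ \varphi\text{ is $1$-Lipschitz}\Big\}.
\]
This distance is convex in the pair $(\mu,\nu)$, and $d_w(\delta_x,\delta_y)=\dist(x,y)$.

\begin{lemma}\label{baire}
Let $\Lambda\subset\Rat_d$ be closed. Suppose that the following holds for a dense set of maps $f\in\Lambda$: for all $\nu\in\M(f)$ and $\varepsilon>0$, there are maps $g\in\Lambda$ arbitrarily close to $f$ such that, for almost every $x$, the sequence $e_n^g(x)$ converges to a measure within $\varepsilon$ of $\nu$. Then a generic map in $\Lambda$ has maximal oscillation.
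\end{lemma}

\begin{proof}
The quantity $\Delta_n(g,\mu):=\int d_w(e_n^g(x),\mu)\,d\Leb(x)$ is continuous in $g$. Fix a dense sequence $(\mu_j)$ of probability measures. For $j,k\geq1$, let $F_{j,k}$ be the set of $g\in\Lambda$ which have an invariant measure at distance at most $2^{-k}$ from $\mu_j$, and satisfy
\[
\Delta_n(g,\mu_j)\geq3\cdot2^{-k}\quad\text{for all }n\geq k.
\]
This set is closed, because a limit of invariant measures is invariant under the limit map. If it had an interior point, the hypothesis with $\varepsilon=2^{-k}$ and dominated convergence would give $g\in F_{j,k}$ with $\lim_n\Delta_n(g,\mu_j)\leq2\cdot2^{-k}$, which is absurd. So a generic $f\in\Lambda$ lies in no $F_{j,k}$.

Take such an $f$ and let $\nu\in\M(f)$. For each $k$, choosing $\mu_j$ within $2^{-k}$ of $\nu$, we find $n_k\geq k$ with $\Delta_{n_k}(f,\nu)<4\cdot2^{-k}$. These bounds are summable, so $e^f_{n_k}(x)\to\nu$ for almost every $x$. Apply this to a countable dense set of measures $\nu\in\M(f)$. The lemma follows, since the accumulation points of $(e_n^f(x))_n$ form a closed subset of $\M(f)$.
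\end{proof}

\section{Proof of Main Theorem}\label{s.main}

We write $J(g)$ for the Julia set of $g\in\Rat_d$, and $\mathcal P(g)$ for the closure of the union of the forward orbits of its critical values. If $g^n(p)=p$, then $e^g_\infty(p):=e_n^g(p)$ is the uniform measure on the cycle of $p$. The following textbook facts \cite{Mi} will be used freely.
\begin{itemize}
\item The basin of an attracting or parabolic cycle contains a critical point. An orbit which converges to a repelling cycle lands on it.
\item If an open set $V$ meets $J(g)$, then $g^n(V)\supset J(g)$ for all large $n$.
\item If $f\in\kappa_d$, then all cycles of $f$ are repelling and $J(f)=\Ch$.
\end{itemize}
From local analytic geometry \cite{Ch} we need two facts. Analytic sets are locally path connected. If an analytic set is defined near one of its points by fewer equations than the ambient dimension, then there is a non-constant holomorphic map from the unit disk $\D$ into the set, sending $0$ to that point.

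We also quote three theorems. Recall that a \emph{flexible Latt\`es map} is the quotient of a map $\tau\mapsto a\tau+b$ of a complex torus, with $a\in\mathbb Z$, by a holomorphic map of degree two from the torus to $\Ch$.

\begin{theorem*}[$\lambda$-lemma \cite{MSS,Ly1}]
Let $E\subset\Ch$ be dense. Let $h_\lambda:E\to\Ch$, $\lambda\in\D$, be injective maps such that $h_0$ is the inclusion and $\lambda\mapsto h_\lambda(p)$ is holomorphic for each $p\in E$. Then each $h_\lambda$ extends to a quasiconformal homeomorphism of $\Ch$.
\end{theorem*}

\begin{theorem*}[Thurston rigidity \cite{DH}]
If $f\in\kappa_d$ is not a flexible Latt\`es map, then every rational map quasiconformally conjugate to $f$ is M\"obius conjugate to $f$.
\end{theorem*}

\begin{theorem*}[Buff--Gauthier \cite{BG}]
Each flexible Latt\`es map of degree $d$ is a limit of maps in $\kappa_d$ which are not flexible Latt\`es maps.
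\end{theorem*}

An input of this last kind cannot be avoided. A Latt\`es map has an ergodic invariant probability measure equivalent to $\Leb$, so the Main Theorem would be false if such maps filled a non-empty open subset of $\overline{\kappa_d}$.

Let us call a parabolic cycle of $g$ \emph{dominant} if all critical orbits of $g$ but one land on repelling cycles.

\begin{proposition}\label{p.parabolic}
Suppose that $f\in\kappa_d$ is not a flexible Latt\`es map. Let $\nu\in\M(f)$ and $\varepsilon>0$. Then arbitrarily close to $f$ there is a map $g\in\overline{\kappa_d}$ with a dominant parabolic cycle whose uniform measure is within $\varepsilon$ of $\nu$.
\end{proposition}

\begin{proposition}\label{p.ae}
If $g\in\Rat_d$ has a dominant parabolic cycle, then for almost every $x$ the measures $e_n^g(x)$ converge to the uniform measure on this cycle.
\end{proposition}

\begin{proof}[Proof of the Main Theorem]
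By the Buff--Gauthier theorem, the maps $f$ of Proposition \ref{p.parabolic} are dense in $\Lambda=\overline{\kappa_d}$. By the two propositions, they satisfy the hypothesis of Lemma \ref{baire}.
\end{proof}

\section{Cycles near a strictly postcritically finite map}\label{s.cycles}

The first two lemmas are forms of the classical shrinking lemma, which goes back to Fatou (see \cite{LM}). We include their proofs.

\begin{lemma}\label{shrink}
Let $g\in\Rat_d$, and let $\chi,\phi_k:\D\to\Ch$ be holomorphic maps with $g^{n_k}\circ\phi_k=\chi$, where $n_k\to\infty$. If $\chi(\D)$ meets $J(g)$, then $\diam\phi_k(K)\to0$ for every compact $K\subset\D$.
\end{lemma}

\begin{proof}
Near any point of $\D$, the map $\chi$ omits some cycle of period at least three, and then so do all the $\phi_k$. Hence $(\phi_k)$ is normal. Suppose that a subsequence has a non-constant limit $\phi$. Choose $w$ with $\chi(w)\in J(g)$ and a small disk $V\ni w$ with $\chi(V)\not\supset J(g)$. Then $\phi(w)\in J(g)$, and a fixed neighborhood $V'$ of $\phi(w)$ lies in $\phi_k(V)$ for infinitely many $k$. For these $k$ we have $g^{n_k}(V')\subset\chi(V)$, although $g^n(V')\supset J(g)$ for all large $n$. So all limits are constant.
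\end{proof}

For the rest of this section we fix $f\in\kappa_d$.

\begin{lemma}\label{expand}
There are $\eta>0$ and a non-increasing sequence $\theta_n\to0$ such that, for every connected set $K\subset\Ch$ and every $n\geq1$,
\[
\diam f^n(K)\leq\eta\quad\Longrightarrow\quad\diam K\leq\theta_n.
\]
\end{lemma}

\begin{proof}
Let $N$ be the product of the local degrees of $f$ at its critical points. No orbit visits a critical point twice, so every local degree of every iterate divides $N$.

Given $y\in\Ch$, take a M\"obius map $M$ such that $M(0)=y$ and the disk $B=M(\D)$ satisfies $B\cap\mathcal P(f)\subset\{y\}$. Put $\chi(w)=M(w^N)$. A component $W$ of $f^{-n}(B)$ covers $B$ with branching only over $y$. So there is a conformal isomorphism $\psi:\D\to W$ with $f^n(\psi(w))=M(w^\ell)$, where $\ell$ divides $N$. The map $\phi(w)=\psi(w^{N/\ell})$ sends $\D$ onto $W$ and satisfies $f^n\circ\phi=\chi$.

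Let $B_y=\chi(\frac12\D)$. The components of $f^{-n}(B_y)$ are the sets $\phi(\frac12\D)$, so by Lemma \ref{shrink} their largest diameter tends to $0$ as $n\to\infty$. Cover $\Ch$ by finitely many of the disks $B_y$, and take $\eta$ smaller than a Lebesgue number of this cover.
\end{proof}

Lemma \ref{expand} is a uniform version of what Kato \cite{Ka} calls continuum-wise expansiveness. Our key observation is that it controls the cycles of all nearby maps.

\begin{lemma}[Main lemma]\label{drift}
For every $\delta>0$ there is a neighborhood $\mathcal U$ of $f$ in $\Rat_d$ with the following property. Let $n\geq1$, and let $(g_t,z_t)_{t\in[0,1]}$ be a path in $\mathcal U\times\Ch$ with $g_t^n(z_t)=z_t$ for all $t$. Then $\dist(g_0^j(z_0),g_1^j(z_1))<\delta$ for all $j\geq0$. In particular
\[
d_w\big(e^{g_0}_\infty(z_0),e^{g_1}_\infty(z_1)\big)<\delta.
\]
\end{lemma}

\begin{proof}
We may assume that $3\delta\leq\eta$. Choose $m$ with $\theta_m<\delta$, and let $\mathcal U$ be the set of maps $g$ with $\sup_x\dist(g^m(x),f^m(x))<\delta$. Given a path as above, put
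\[
K_j(s):=\{g_t^j(z_t):0\leq t\leq s\},\qquad D(s):=\max_{j\geq0}\diam K_j(s).
\]
The sets $K_j(s)$ are connected and $n$-periodic in $j$. The function $D$ is therefore continuous, and $D(0)=0$.

Suppose that $D(s)=\delta$ for some $s$. For each $j$, the set $f^m(K_j(s))$ lies in the $\delta$-neighborhood of $K_{j+m}(s)$, so its diameter is at most $3\delta\leq\eta$. Lemma \ref{expand} then gives $D(s)\leq\theta_m<\delta$, a contradiction. Thus $D$ never takes the value $\delta$, and $D(1)<\delta$.
\end{proof}

Note that $\mathcal U$ does not depend on the period, and that the path may cross any number of bifurcations. For quadratic polynomials, Chen and Kawahira \cite{CK} obtained finer estimates on the motion of the Julia set along a parameter ray landing at a semi-hyperbolic parameter.

The next lemma slightly strengthens the density of periodic measures shown in \cite{Ta}. Its proof is a specification argument in the spirit of \cite{Si}.

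\begin{lemma}\label{dense}
For all $\nu\in\M(f)$ and $\delta>0$, the periodic points $p$ of $f$ with $d_w(e^f_\infty(p),\nu)<\delta$ are dense in $\Ch$.
\end{lemma}

\begin{proof}
Choose an integer $C$ such that every minimizing geodesic can be cut into $C$ arcs of length at most $\eta$. If $x,x'$ are the ends of a lift of such a geodesic under $f^n$, then Lemma \ref{expand} gives $\dist(f^j(x),f^j(x'))\leq C\theta_{n-j}$ for $0\leq j<n$. Hence
\begin{equation}\label{shadow}
\dist(x,x')\leq\alpha_n\quad\text{and}\quad d_w\big(e_n^f(x),e_n^f(x')\big)\leq\alpha_n,
\end{equation}
where $\alpha_n:=\frac Cn(\theta_1+\dots+\theta_n)$ is non-increasing and tends to $0$.

Let $B$ be a closed disk disjoint from the finite set $\mathcal P(f)$, with center $x_0$ and radius $r<\delta/2$. It suffices to find $p$ in $B$. Fix $n$ with $\alpha_n<r/2$. Invariance of $\nu$ gives $\nu=\int e_n^f(x)\,d\nu(x)$. So we can choose $k$ and $x_1,\dots,x_{k-1}$ with $\frac1k\sum_{i=0}^{k-1}\delta_{x_i}$ so close to $\nu$ that
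\[
d_w\Big(\frac1k\sum_{i=0}^{k-1}e_n^f(x_i),\nu\Big)<r.
\]

Put $y_k=x_0$. For $i=k-1,\dots,0$ in turn, lift under $f^n$ a minimizing geodesic from $f^n(x_i)$ to $y_{i+1}$, starting at $x_i$, and call the endpoint $y_i$. Then $f^n(y_i)=y_{i+1}$, so $e^f_{kn}(y_0)=\frac1k\sum_{i<k}e_n^f(y_i)$. By \eqref{shadow},
\[
\dist(y_0,x_0)<r/2\quad\text{and}\quad d_w\big(e^f_{kn}(y_0),\nu\big)<3r/2.
\]
Let $\phi$ be the branch of $f^{-kn}$ on $B$ with $\phi(x_0)=y_0$. It lifts the radii of $B$. So, by \eqref{shadow}, every $p\in\phi(B)$ satisfies $\dist(p,y_0)<r/2$ and $d_w(e^f_{kn}(p),e^f_{kn}(y_0))<r/2$. In particular $\phi(B)\subset B$, and $\phi$ has a fixed point $p$. Then $f^{kn}(p)=p$ and $d_w(e^f_\infty(p),\nu)<2r<\delta$.
\end{proof}

\section{Parabolic cycles with prescribed statistics}\label{s.parabolic}

Here we prove Proposition \ref{p.parabolic}. Let $f$, $\nu$ and $\varepsilon$ be as in its statement. Put $\delta=\varepsilon/2$, and let $\mathcal U$ be given by Lemma \ref{drift}. We may take $\mathcal U$ as small as we wish. The $d+1$ fixed points of $f$ are repelling, hence distinct. Choose three of them, $q_1,q_2,q_3$.

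\begin{lemma}\label{family}
There is a holomorphic family $(f_\lambda)_{\lambda\in\D}$ in $\mathcal U$, with $f_0=f$ and with critical points given by holomorphic maps $c_1(\lambda),\dots,c_{2d-2}(\lambda)$, such that:
\begin{enumerate}
\item for all $\lambda$ and all $i\geq2$, the orbit of $c_i(\lambda)$ lands on a repelling cycle;
\item $q_1,q_2,q_3$ are repelling fixed points of every $f_\lambda$;
\item some $f_\lambda$ is not M\"obius conjugate to $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the critical points of $f$ with multiplicity as $c^0=(c_1^0,\dots,c^0_{2d-2})$, and choose $a<b$ with $f^a(c_i^0)=f^b(c_i^0)$ for all $i$. The manifold $\Rat_d\times\Ch^{2d-2}$ has dimension $4d-1$. On its points $(g,c)$ near $(f,c^0)$ we impose the following conditions:
\begin{itemize}
\item $c$ lists the critical points of $g$ with multiplicity ($2d-2$ equations);
\item $g^a(c_i)=g^b(c_i)$ for $i\geq2$ ($2d-3$ equations);
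\item $g$ fixes $q_1,q_2,q_3$ ($3$ equations).
\end{itemize}
For the first count, write $g=R/S$ in a coordinate where $\infty$ is not critical, and equate the coefficients of $\prod(z-c_i)$ with those of $R'S-RS'$ made monic.

There are only $4d-2$ equations, so a non-constant holomorphic disk of solutions $(f_\lambda,c(\lambda))$ is centered at $(f,c^0)$. After shrinking the disk, $f_\lambda$ stays in $\mathcal U$, and the periodic points $q_1,q_2,q_3$ and $f_\lambda^a(c_i(\lambda))$, $i\geq2$, stay repelling. This gives (1) and (2).

Since $g$ determines $c$ up to order, $\lambda\mapsto f_\lambda$ is non-constant, so it takes infinitely many values. But only finitely many M\"obius conjugates of $f$ fix $q_1,q_2,q_3$, because the conjugacy must send these three points to fixed points of $f$. This gives (3).
\end{proof}

By (1), every parabolic cycle of a map $f_\lambda$ is dominant. Proposition \ref{p.parabolic} is therefore a consequence of the next two lemmas. Both use the analytic curves
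\[
Z_n:=\{(\lambda,z)\in\D\times\Ch:\ f_\lambda^n(z)=z\}.
\]

\begin{lemma}\label{exists}
Some $f_\lambda$ has a parabolic cycle whose uniform measure is within $\varepsilon$ of $\nu$.
\end{lemma}

\begin{proof}
Suppose not. Let $E$ be the set of periodic points $p$ of $f$ with $d_w(e^f_\infty(p),\nu)<\delta$. It is $f$-invariant, and it is dense by Lemma \ref{dense}.

Let $p\in E$, let $n$ be a multiple of its period, and let $Z$ be the connected component of $Z_n$ containing $(0,p)$. Since $Z$ is path connected, Lemma \ref{drift} gives
\[
d_w\big(e^{f_\lambda}_\infty(z),\nu\big)<2\delta=\varepsilon\quad\text{for all }(\lambda,z)\in Z.
\]
By our assumption, $(f_\lambda^n)'(z)\neq1$ on $Z$. By the implicit function theorem, the projection $Z\to\D$ is a local biholomorphism. It is proper, hence a covering, hence bijective. So $Z$ is the graph of a holomorphic map $\lambda\mapsto h_\lambda(p)$.

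This map does not depend on $n$, because $Z_n\subset Z_{kn}$. Distinct points of $E$ give distinct components of a common $Z_n$, so each $h_\lambda$ is injective. The map $(\lambda,z)\mapsto(\lambda,f_\lambda(z))$ sends the component of $(0,p)$ into that of $(0,f(p))$, so $f_\lambda\circ h_\lambda=h_\lambda\circ f$ on $E$. By the $\lambda$-lemma, $h_\lambda$ extends to a quasiconformal conjugacy between $f$ and $f_\lambda$. By Thurston rigidity, every $f_\lambda$ is M\"obius conjugate to $f$. This contradicts Lemma \ref{family}(3).
\end{proof}

The last step is a standard normal family argument; compare \cite[Chapter 4]{McM} and \cite{Ta}.

\begin{lemma}\label{closure}
If $f_{\lambda^*}$ has a parabolic cycle, then $f_{\lambda^*}\in\overline{\kappa_d}$.
\end{lemma}

\begin{proof}
Choose $n$ and a fixed point $z^*$ of $f^n_{\lambda^*}$ with multiplier $1$. Let $t\mapsto(\lambda(t),z(t))$, $t\in\D$, be an arbitrarily small non-constant holomorphic disk in $Z_n$ centered at $(\lambda^*,z^*)$. Put $g_t=f_{\lambda(t)}$ and $u_k(t)=g_t^k(c_1(\lambda(t)))$. It suffices to find $t$ for which the orbit $(u_k(t))_k$ lands on a repelling cycle, since then $g_t\in\kappa_d$. We are done if some $u_k$ takes one of the values $q_1,q_2,q_3$. So, by Montel's theorem, we may assume that $(u_k)$ is normal.

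The map $\lambda(t)$ is non-constant, as $f^n_{\lambda^*}$ has finitely many fixed points. The parameters $\lambda$ for which $f_\lambda^n$ has a multiple fixed point are the zeros of a discriminant which does not vanish at $0$, so they form a discrete set. Hence the multiplier $\rho(t)=(g_t^n)'(z(t))$ is not identically $1$. Since $\rho(0)=1$, there are $t_0,t_1$ with $|\rho(t_0)|<1<|\rho(t_1)|$.

The cycle of $z(t_0)$ attracts a critical point, which must be $c_1(\lambda(t_0))$. So there is $j$ such that $u_{j+kn}(t)\to z(t)$ as $k\to\infty$, for all $t$ near $t_0$. By normality and the identity theorem, this holds for all $t\in\D$. At $t=t_1$ the critical orbit converges to a repelling cycle, and so it lands on it.
\end{proof}

\section{Almost every orbit converges to the parabolic cycle}\label{s.ae}

It remains to prove Proposition \ref{p.ae}. We use the classical density point argument of Lyubich \cite{Ly2}; see also \cite[Chapter 3]{McM}.

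\begin{proof}[Proof of Proposition \ref{p.ae}]
Let $O$ be the dominant parabolic cycle, and let $A$ be its basin, a non-empty, open, completely invariant set. One critical orbit lies in $A$ and converges to $O$, and the others land on repelling cycles. So $P=\mathcal P(g)$ is countable, $P\setminus A$ is finite, and all cycles in $P$ other than $O$ are repelling.

It suffices to show that the limit set $\omega(x)$ equals $O$ for almost every $x$. We may ignore the countably many preperiodic points. So let $x$ be a point which is not preperiodic and has $\omega(x)\neq O$. Then $x\notin A$. We show that $x$ is not a density point of $\Ch\setminus A$, and Lebesgue's density theorem then finishes the proof.

The set $\omega(x)$ is disjoint from $A$. If it were contained in $P$, it would be finite, hence a cycle, hence a repelling cycle, and $x$ would be preperiodic. So $g^{n_k}(x)\to y\notin P$ for some $n_k\to\infty$. Since $P$ is countable and compact, its complement is a domain which meets both $A$ and $J(g)$. By uniformizing a thin neighborhood of an arc, we get a univalent map $\chi:\D\to\Ch\setminus P$ with $\chi(0)=y$ whose image meets both $A$ and $J(g)$. For large $k$ we have $g^{n_k}(x)=\chi(w_k)$ with $w_k\to0$, and $\chi$ lifts to a univalent map $\phi_k$ with
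\[
g^{n_k}\circ\phi_k=\chi,\qquad\phi_k(w_k)=x.
\]

Choose coordinates in which $x=0$. Fix a closed disk $Q\subset\chi^{-1}(A)$ and $s<1$ with $Q\subset s\D$. By Lemma \ref{shrink}, $\phi_k\to0$ uniformly on $s\D$, so $r_k:=|\phi_k'(0)|\to0$. Koebe's distortion theorem on $s\D$ gives a constant $C$ such that, for large $k$, the set $\phi_k(Q)$ lies in $\{|z|<Cr_k\}$ and has area at least $r_k^2/C$. As $\phi_k(Q)\subset A$, the point $x$ is not a density point of $\Ch\setminus A$.
\end{proof}

\end{document}
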